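# A short energy proof of smoothing and decay for the linearized two-species Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Wu proved smoothing and decay for the linearized Landau system in $\mathbb R^3$ with one species near vacuum and the other near a Maxwellian. We give a short, self-contained proof for their full range $-2\le\gamma\le1$, with the same rates and weights. A finite-rank change of unknown removes the resonance between the species, so that one Lyapunov functional gives the decay. One energy induction gives the smoothing in both variables. The proof also improves the short-time rates and shows that no weights are needed when $\gamma>-2$.

## 1. Introduction

### 1.1. The theorem

Fix masses $m_A,m_B>0$ and $\gamma\in[-2,1]$. For $X,Y\in\{A,B\}$ put
$$m_{XY}=\frac{m_Xm_Y}{m_X+m_Y},\qquad \Phi(z)=|z|^\gamma\big(|z|^2I-z\otimes z\big),\qquad M_X(p)=\frac{e^{-m_B|p|^2/(2m_X)}}{(2\pi m_X/m_B)^{3/2}},$$
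$$Q^{XY}(F,G)=m_{XY}\nabla_p\cdot\int_{\mathbb R^3}\Phi\Big(\frac p{m_X}-\frac{p_*}{m_Y}\Big)\big[G(p_*)\nabla F(p)-F(p)\nabla G(p_*)\big]dp_*.$$
Writing the two densities as $\sqrt{M_A}\,g$ and $M_B+\sqrt{M_B}\,h$ and linearizing gives, for $x,p\in\mathbb R^3$,
$$\partial_tg+\frac p{m_A}\cdot\nabla_xg=L_{AB}g,\qquad \partial_th+\frac p{m_B}\cdot\nabla_xh=L_{BB}h+L_{BA}g,\tag{1}$$
where
$$L_{AB}g=M_A^{-1/2}Q^{AB}(\sqrt{M_A}g,M_B),\qquad L_{BA}g=M_B^{-1/2}Q^{BA}(M_B,\sqrt{M_A}g),$$
$$L_{BB}h=M_B^{-1/2}\big[Q^{BB}(\sqrt{M_B}h,M_B)+Q^{BB}(M_B,\sqrt{M_B}h)\big].$$

Let $f=(g,h)\in C([0,\infty);L^2_{x,p})$ be the solution with data $f_{in}=(g_{in},h_{in})\in L^2_{x,p}$. With $\langle p\rangle=(1+|p|^2)^{1/2}$, set
$$s=\tfrac12\max(-\gamma,0),\qquad w_n=\langle p\rangle^{2sn},\qquad \|f\|_{L^2(w_n)}^2=\iint|f|^2w_n\,dx\,dp.$$
Constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $\gamma$, the masses, and the orders of the derivatives and weights.

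**Theorem 1.** *For all integers $k,\ell\ge0$ and all $t\ge1$,*
$$\|\nabla_p^\ell\nabla_x^kf(t)\|_{L^\infty_xL^2_p}\lesssim(1+t)^{-(3+k)/2}\|f_{in}\|_{L^1_xL^2_p}+e^{-ct}\|f_{in}\|_{L^2(w_{k+\ell+2})}.\tag{2}$$
*The same estimate holds with $g,g_{in}$ in place of $f,f_{in}$.*

This contains the main theorem of Lin, Wang and Wu [LWW, Theorem 1], which summarizes their Theorems 8 and 16. We use the numbering of the arXiv version, where two misprints need correcting.

* Their Theorem 1 prints $L^2$ on the left and omits "$t\ge1$". Their Theorems 8 and 16, and the proofs, have $L^\infty_xL^2_p$ and $t\ge1$, as in (2). The literal printed statement is false (Section 6.1).
* The mass ratio in the exponent of $M_A$ is printed upside down. Their normalization and their defining condition $Q^{AB}(M_A,M_B)=0$ both require the formula above.

Our proof also gives the following.

**Theorem 2.** *For all integers $k,\ell\ge0$,*
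$$\|\nabla_p^\ell\nabla_x^kf(t)\|_{L^2}\lesssim t^{-3/4-k/2}\|f_{in}\|_{L^1_xL^2_p}+e^{-ct}\|f_{in}\|_{L^2(w_{k+\ell})}\qquad(t\ge1),\tag{3}$$
$$\|\nabla_p^\ell\nabla_x^kf(t)\|_{L^2}\lesssim t^{-(3k+\ell)/2}\|f_{in}\|_{L^2(w_{k+\ell})}\qquad(0<t\le1).\tag{4}$$
*If $\gamma>-2$, the terms containing $e^{-ct}$ can be deleted from (2) and (3).*

### 1.2. Previous work and what is new

Sotirov and Yu [SY] studied this linearization for the one-dimensional Boltzmann system. They noted two difficulties. The natural scalar product on pairs degenerates when one gas is near vacuum. Also, the diffusion wave of $g$ can resonate with waves of $h$.

The only proof of Theorem 1 that I know is that of [LWW]. It imports the spectral analysis of Yang and Yu [YY], the regularization estimate of Carrapatoso, Tristani and Wu [CTW], and Guo's weighted estimates [G]. It obtains $x$-regularity by a Picard expansion, obtains $p$-regularity from separate short-time and long-time hierarchies, and recovers decay by interpolation. The resonance is resolved by eigenfunction expansions, branch by branch.

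We use none of these results or steps. After proving the basic properties of the collision operator (Section 2), we make two estimates on each Fourier mode.

1. **Decay (Section 3).** We add to $h$ the element of $\ker L_{BB}$ with the same particle number, momentum and energy as $g$. This is the main new idea. It turns the conservation laws behind the cancellations of [SY, LWW] into a Lyapunov functional for the pair. The functional also contains a compensating function in the sense of Kawashima [K]. Ours is simply $\nabla_v$ compressed to a finite-dimensional space. It combines the commutator used in [MN, V] with a finite Hermite block, as in [AAC], and needs no moment equations.

2. **Smoothing (Section 4).** Commuting time-dependent vector fields control all mixed derivatives at once. This device is adapted from the one-species work of Cao, Li and Xu [CaLX] and Chen, Li and Xu [ChLX]. Our normalization produces a damping term that absorbs the singularity at $t=0$.

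Besides the proof, two conclusions improve on [LWW]. One is the last assertion of Theorem 2. The other is the exponent in (4), which is $(3k+4\ell)/2$ in [LWW, Propositions 13 and 19]. For one species and $\gamma\ge0$, the exponent $(3k+\ell)/2$ appears in [CaLX].

## 2. The collision operator

The facts in this section are classical for one species [DL, G]. We prove all that we use.

Write $p=m_Xv$ for species $X$, and replace $g,h$ by $m_A^{3/2}g(m_Av)$ and $m_B^{3/2}h(m_Bv)$. All norms change to equivalent ones. The measure $M_X\,dp$ becomes the centred Gaussian $\mu_X\,dv$ with covariance $I/b_X$, where $b_X=m_Xm_B$. From now on $\nabla$ and $\partial_j$ act in $v$. Put
$$e_X=\sqrt{\mu_X},\qquad D_X=e_X\nabla e_X^{-1}=\nabla+\tfrac12b_Xv,\qquad D_X^*=-\nabla+\tfrac12b_Xv,\qquad\sigma=\Phi*\mu_B.$$
Since $\nabla_pM_X=-m_BvM_X$ and $\Phi(z)z=0$, the quantity $m_X^3Q^{XY}(M_X\phi,M_Y\psi)$ equals
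$$\frac{m_{XY}}{m_X}\nabla\cdot\int\Phi(v-v_*)\Big(\frac{\psi(v_*)\nabla\phi(v)}{m_X}-\frac{\phi(v)\nabla\psi(v_*)}{m_Y}\Big)\mu_X(v)\mu_Y(v_*)\,dv_*.$$
Hence $L_{AB}=-\Lambda_A$, $L_{BA}=K_A$ and $L_{BB}=K_B-\Lambda_B$, where
$$\Lambda_X=\frac{m_{XB}}{m_X^2}D_X^*\cdot\sigma D_X,\qquad K_Xu=\frac{m_{XB}}{m_Xm_B}D_B^*\cdot\big(e_B\,\Phi*(e_XD_Xu)\big).\tag{5}$$
Write $Lf=(L_{AB}g,\ L_{BB}h+L_{BA}g)$. After a Fourier transform in $x$, system (1) becomes
$$(\partial_t+i\eta\cdot v)f=Lf.\tag{6}$$

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and scalar product of complex $L^2_v$, for functions or pairs. Let $\mathcal S$ be the Schwartz space. For a real symmetric matrix $A$, write $A[\xi]=A\xi\cdot\bar\xi$. Define
$$\|u\|_\sigma^2=\int\big(\sigma[\nabla u]+\langle v\rangle^{\gamma+2}|u|^2\big)dv,$$
and sum over the components for a pair.

**Lemma 3.** *The operators $K_X$ are bounded on $L^2_v$, and $L$ and its formal adjoint $L^*$ are continuous on $\mathcal S$. Let $w=\langle v\rangle^\theta$ with $\theta\ge0$. Let $L'$ be any iterated commutator of $L$ with operators $\partial_j$ and $v_j$. For $f,f'\in\mathcal S$:*

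(a) $\|f\|+\|\langle v\rangle^{-s}\nabla f\|+\|w^{-1}f\|_\sigma\lesssim\|f\|_\sigma$;

(b) $|\langle wL'f,f'\rangle|\lesssim\|wf\|_\sigma\|f'\|_\sigma$;

(c) $\operatorname{Re}\langle wLf,wf\rangle\le-c\|wf\|_\sigma^2+C\|\langle v\rangle^{-1}f\|^2$.

*Proof.* For $a>-3$ and rapidly decreasing $\psi$, splitting the integral at $|v-v_*|=\langle v\rangle/2$ gives
$$\int|v-v_*|^a|\psi(v_*)|\,dv_*\lesssim\langle v\rangle^a.\tag{7}$$

*The matrix $\sigma$.* Note that $\Phi(z)[\xi]=|z|^\gamma|z\times\xi|^2$. Put $q=|\xi|^2+|v\times\xi|^2$. By (7),
$$I_a(\psi):=\int|v-v_*|^a\,|(v-v_*)\times\xi|^2\,|\psi(v_*)|\,dv_*\lesssim\langle v\rangle^aq.$$
Now $\sigma[\xi]=I_\gamma(\mu_B)$ and $I_0(\mu_B)=|v\times\xi|^2+2|\xi|^2/b_B\approx q$. Also $I_0^2\le I_\gamma I_{-\gamma}$ by Cauchy–Schwarz, and $|(\partial^\alpha\sigma)[\xi]|\le I_\gamma(\partial^\alpha\mu_B)$. Therefore
$$\sigma[\xi]\approx\langle v\rangle^\gamma\big(|\xi|^2+|v\times\xi|^2\big),\qquad|(\partial^\alpha\sigma)\xi\cdot\bar\zeta|\lesssim\sigma[\xi]^{1/2}\sigma[\zeta]^{1/2}.\tag{8}$$
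The second bound follows from the case $\zeta=\xi$ by symmetry of $\partial^\alpha\sigma$. Since $\gamma\ge-2$ and $|\nabla w|\lesssim\langle v\rangle^{-1}w$, we get (a).

*The integral part.* For $|\alpha|\le2$, the distribution $\partial^\alpha\Phi$ is a locally integrable function of size $O(|z|^{\gamma+2-|\alpha|})$. Moving the derivatives in (5) onto $\Phi$ writes $K_X$ as a finite sum of operators
$$u\mapsto\psi_1\,\big(\partial^\alpha\Phi_{ij}*(\psi_2u)\big),\qquad|\alpha|\le2,\quad\psi_1,\psi_2\in\mathcal S.$$
These are continuous on $\mathcal S$, and bounded on $L^2$ by (7) and Schur's test. The class of such sums is stable under adjoints, under commutators with $\partial_j$ and $v_j$, and under multiplication on either side by powers of $\langle v\rangle$. So the integral part satisfies (b), and contributes at most $C\|\langle v\rangle^{-1}f\|^2$ to (c).

*The differential part.* The symmetric operator $\Lambda_X$ and its iterated commutators are linear combinations of operators $V_1\cdot(\partial^\alpha\sigma)V_2$, where each $V_i$ is $\nabla$, $v$ or a constant vector. They are continuous on $\mathcal S$. By (8),
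$$\int\sigma\big[w^{\pm1}V_i(w^{\mp1}u)\big]dv\lesssim\|u\|_\sigma^2.$$
Moving $V_1$ onto the test function and using (8) again proves (b).

For (c), integration by parts gives
$$\operatorname{Re}\langle wD_X^*\cdot\sigma D_Xu,wu\rangle=\int\sigma[\nabla(wu)]+\int\Big(\frac{b_X^2}4\sigma[v]-\frac{b_X}2\nabla\cdot(\sigma v)-\sigma\Big[\frac{\nabla w}w\Big]\Big)|wu|^2.$$
Here $\sigma[v]\approx\langle v\rangle^\gamma|v|^2$ and $\sigma[\nabla w/w]\lesssim\langle v\rangle^\gamma$. Since $\Phi(z)z=0$, we have $\sigma v=\Phi*(v\mu_B)=-b_B^{-1}\Phi*\nabla\mu_B$. Thus, by (7),
$$\nabla\cdot(\sigma v)=-b_B^{-1}\sum_{i,j}\partial_i\partial_j\Phi_{ij}*\mu_B=O(\langle v\rangle^\gamma).$$
The coefficient of $|wu|^2$ is therefore locally bounded, and at least $c\langle v\rangle^{\gamma+2}$ outside a ball. This proves (c). ∎

Put
$$N_A=\mathbb Ce_A,\qquad N_B=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\,e_B,\qquad N=N_A\times N_B.$$
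Let $P_X$ be the orthogonal projection onto $N_X$. Write $g^\perp=g-P_Ag$, $h^\perp=h-P_Bh$ and $f^\perp=(g^\perp,h^\perp)$.

**Lemma 4.** *The operator $L$ vanishes on $N$. For $X\in\{A,B\}$ and $u\in\mathcal S$,*
$$-\langle L_{XB}u,u\rangle\ge c\|u-P_Xu\|^2.$$

*Proof.* Write $u=e_X\phi$. By (5), $L_{XB}$ is symmetric, and $-\langle L_{XB}u,u\rangle$ is a positive multiple of
$$\mathcal D_A(u)=\int\sigma[\nabla\phi]\,\mu_A\qquad\text{or}\qquad\mathcal D_B(u)=\iint\Phi(v-v_*)\big[\nabla\phi(v)-\nabla\phi(v_*)\big]\mu_B(v)\mu_B(v_*).$$
These nonnegative forms vanish on $N_A$ and $N_B$ respectively, so $L_{XB}N_X=0$. Also $L_{BA}e_A=0$, because $D_Ae_A=0$.

The forms are defined on $H^1_{loc}$, with values in $[0,\infty]$, and are weakly lower semicontinuous there. We claim that $\mathcal D_X(u)=0$ implies $u\in N_X$. This is clear for $X=A$. For $X=B$, the hypothesis says that $z\times(\nabla\phi(v+z)-\nabla\phi(v))=0$ almost everywhere. This condition survives mollification, so we may take $\phi$ smooth. Letting $z\to0$ gives $\nabla^2\phi=\lambda(v)I$. Then $\partial_i\lambda=\partial_j(\partial_i\partial_j\phi)=0$ for $j\ne i$, which proves the claim.

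If the inequality fails, there are $u_n\perp N_X$ with $\|u_n\|=1$ and $\mathcal D_X(u_n)\to0$. By Lemma 3(c),
$$c\le c\|u_n\|_\sigma^2\le o(1)+C\|\langle v\rangle^{-1}u_n\|^2.$$
Along a subsequence, $u_n\rightharpoonup u$ in $L^2$ and $H^1_{loc}$, and $\langle v\rangle^{-1}u_n$ converges in $L^2$ by Rellich's theorem. Then $u\ne0$, $u\perp N_X$ and $\mathcal D_X(u)=0$, contradicting the claim. ∎

## 3. Decay of a Fourier mode

In Sections 3 and 4, $\eta\ne0$ is fixed and $f=(g,h)\in C^1([0,\infty);\mathcal S)$ solves (6). No constant depends on $\eta$. The appendix gives the routine construction of these solutions and the passage to general data.

**Proposition 5.** *Let $r=\min(1,|\eta|)$. For $t\ge0$ and $\theta\ge0$,*
$$\|f(t)\|\lesssim e^{-cr^2t}\|f(0)\|,\qquad\|\langle v\rangle^\theta f(t)\|\lesssim e^{-cr^2t}\|f(0)\|+e^{-ct}\|\langle v\rangle^\theta f(0)\|.$$

*Proof.* By Lemma 4,
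$$\frac d{dt}\|g\|^2\le-c\|g^\perp\|^2.\tag{9}$$

**Step 1: the change of unknown.** Consider the particle number, momentum and (twice the) energy,
$$\mathcal M_Xu=\int\big(1,\ m_Xv,\ m_X|v|^2\big)\,e_Xu\,dv\in\mathbb C^5.$$
Collisions conserve their totals: $\mathcal M_AL_{AB}+\mathcal M_BL_{BA}=0$. Indeed, the first components vanish separately because $D_Xe_X=0$. For $\psi=v_j$ or $|v|^2$, formula (5) shows that $m_A\langle L_{AB}g,\psi e_A\rangle+m_B\langle L_{BA}g,\psi e_B\rangle$ equals
$$-\frac{m_{AB}}{m_A}\iint(e_AD_Ag)(v)\cdot\Phi(v-v_*)\big(\nabla\psi(v)-\nabla\psi(v_*)\big)\mu_B(v_*)\,dv\,dv_*=0.$$
Moreover, since $b_X=m_Xm_B$, the vectors
$$\mathcal M_Xe_X=(1,0,3/m_B),\qquad\mathcal M_X\big((\eta\cdot v)e_X\big)=(0,\eta/m_B,0)$$
do not depend on $X$.

The map $\mathcal M_B:N_B\to\mathbb C^5$ is bijective, and $\mathcal M_BP_B=\mathcal M_B$. Define $Ug\in N_B$ by $\mathcal M_BUg=\mathcal M_Ag$. The identities above become
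$$UL_{AB}=-P_BL_{BA},\qquad Ue_A=e_B,\qquad[\eta\cdot v,U]e_A=0.\tag{10}$$
The finite-rank operators $U$ and $[v_j,U]$ are bounded on $L^2$.

Put $\tilde h=h+Ug$ if $|\eta|\le1$, and $\tilde h=h$ otherwise. In both cases $(1-P_B)\tilde h=h^\perp$ and $\|g\|^2+\|\tilde h\|^2\approx\|f\|^2$. For $|\eta|\le1$, (10) gives
$$(\partial_t+i\eta\cdot v)\tilde h=L_{BB}\tilde h+(1-P_B)L_{BA}g^\perp+i[\eta\cdot v,U]g^\perp.$$
Taking the scalar product with $\tilde h$ and using Lemma 4, we get
$$\frac d{dt}\|\tilde h\|^2\le-c\|h^\perp\|^2+C\|g^\perp\|\big(\|h^\perp\|+r\|f\|\big).\tag{11}$$
For $|\eta|>1$ we have $r=1$, and (11) follows directly from the equation for $h$, since $L_{BA}g=L_{BA}g^\perp$.

**Step 2: damping of $N$.** Let $\omega=\eta/|\eta|$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $N+\sum_jv_jN\subset\mathcal S$. Put
$$S=-i\,\Pi(\omega\cdot\nabla)\Pi,\qquad G=i[S,\omega\cdot v].$$
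Then $S$ is self-adjoint, and $S$, $G$ and $L^*S$ are bounded uniformly in $\omega$. For $\phi\in N$, the projection $\Pi$ fixes both $\phi$ and $(\omega\cdot v)\phi$. Hence
$$\langle G\phi,\phi\rangle=\langle[\omega\cdot\nabla,\omega\cdot v]\phi,\phi\rangle=\|\phi\|^2.$$
It follows that $\langle Gf,f\rangle\ge\|f\|^2-C\|f\|\|f^\perp\|$. Since $Lf=Lf^\perp$,
$$\frac d{dt}\langle Sf,f\rangle=-|\eta|\langle Gf,f\rangle+2\operatorname{Re}\langle f^\perp,L^*Sf\rangle\le-|\eta|\|f\|^2+C(1+|\eta|)\|f\|\|f^\perp\|.$$
Set $J=r^2|\eta|^{-1}\langle Sf,f\rangle$. Since $r^2|\eta|^{-1}(1+|\eta|)\le2r$, we obtain
$$|J|\le C\|f\|^2,\qquad J'\le-\tfrac12r^2\|f\|^2+C\|f^\perp\|^2.\tag{12}$$

**Step 3: the Lyapunov functional.** Let
$$E=R\|g\|^2+\|\tilde h\|^2+\varepsilon J.$$
By (9), (11) and (12),
$$E'\le-(cR-C\varepsilon)\|g^\perp\|^2-(c-C\varepsilon)\|h^\perp\|^2-\frac\varepsilon2r^2\|f\|^2+C\|g^\perp\|\big(\|h^\perp\|+r\|f\|\big).$$
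Fix $\varepsilon$ small and then $R\ge1$ large. Then $E\approx\|f\|^2$, and Young's inequality gives $E'\le-\frac\varepsilon4r^2\|f\|^2$. This proves the first estimate.

Finally, Lemma 3(c) gives
$$\frac d{dt}\|\langle v\rangle^\theta f\|^2+c\|\langle v\rangle^{\theta+1+\gamma/2}f\|^2\le C\|f\|^2.\tag{13}$$
Since $1+\gamma/2\ge0$ and $r\le1$, the second estimate follows from the first by Gronwall's lemma, after decreasing $c$. ∎

## 4. Smoothing of a Fourier mode

**Proposition 6.** *For integers $k,\ell\ge0$ and $0<t\le1$,*
$$t^{(3k+\ell)/2}\,|\eta|^k\,\|\nabla^\ell f(t)\|\lesssim\|\langle v\rangle^{s(k+\ell)}f(0)\|.$$

*Proof.* Put $\mathcal T=\partial_t+i\eta\cdot v$. Consider the six commuting operators
$$Z_{j\kappa}=\sqrt t\,\Big(\partial_j+\frac{it\eta_j}{1+\kappa}\Big),\qquad j=1,2,3,\quad\kappa=1,2.$$
They satisfy
$$\sqrt t\,\partial_j=3Z_{j2}-2Z_{j1},\qquad it^{3/2}\eta_j=6(Z_{j1}-Z_{j2}),\tag{14}$$
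$$[\mathcal T,Z_{j\kappa}]=-\frac{\kappa-\frac12}t\,Z_{j\kappa}+\frac\kappa{\sqrt t}\,\partial_j.\tag{15}$$
Let $n=k+\ell$. For $\alpha\in\mathbb N_0^6$ with $|\alpha|\le n$, put
$$W_\alpha=\langle v\rangle^{s(n-|\alpha|)},\qquad f_\alpha=W_\alpha Z^\alpha f,\qquad\Sigma_\alpha=\sum_{\beta<\alpha}\|f_\beta\|_\sigma.$$
Here $\beta<\alpha$ means that $\beta\le\alpha$ componentwise and $\beta\ne\alpha$. We have
$$\mathcal Tf_\alpha=W_\alpha LZ^\alpha f+W_\alpha[Z^\alpha,L]f+W_\alpha[\mathcal T,Z^\alpha]f.$$
Take the real part of the scalar product with $f_\alpha$, and consider the three terms on the right.

* The first is at most $-c\|f_\alpha\|_\sigma^2+C\|f_\alpha\|^2$, by Lemma 3(c).

* The $\eta$-part of each $Z_{j\kappa}$ is a scalar. Leibniz's rule therefore gives
$$[Z^\alpha,L]=\sum_{\beta<\alpha}\binom\alpha\beta t^{|\alpha-\beta|/2}L'_{\alpha-\beta}Z^\beta,$$
where each $L'_{\alpha-\beta}$ is an iterated commutator of $L$ with the $\partial_j$. By Lemma 3(a,b), the second term is at most $C\Sigma_\alpha\|f_\alpha\|_\sigma$.

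* By (15), $[\mathcal T,Z^\alpha]$ is $-\lambda_\alpha t^{-1}Z^\alpha$ plus a linear combination of operators $t^{-1/2}\partial_jZ^\beta$ with $\beta<\alpha$ and $|\beta|=|\alpha|-1$. Here $\lambda_\alpha\ge|\alpha|/2$. For such $\beta$ we have $W_\alpha=\langle v\rangle^{-s}W_\beta$, so $\|W_\alpha\partial_jZ^\beta f\|\lesssim\|f_\beta\|_\sigma$ by Lemma 3(a).

Altogether,
$$\frac12\frac d{dt}\|f_\alpha\|^2+c\|f_\alpha\|_\sigma^2+\frac{|\alpha|}{2t}\|f_\alpha\|^2\le C\|f_\alpha\|^2+C\Sigma_\alpha\Big(\|f_\alpha\|_\sigma+\frac{\|f_\alpha\|}{\sqrt t}\Big).$$
Since $\Sigma_0=0$, Young's inequality gives, for every $\alpha$,
$$\frac d{dt}\|f_\alpha\|^2+c\|f_\alpha\|_\sigma^2\le C\|f_\alpha\|^2+C\sum_{\beta<\alpha}\|f_\beta\|_\sigma^2.\tag{16}$$
For $\alpha\ne0$ we have $f_\alpha(0)=0$. Gronwall's lemma and induction on $|\alpha|$ yield
$$\sup_{0\le t\le1}\|f_\alpha\|^2+\int_0^1\|f_\alpha\|_\sigma^2\,dt\lesssim\|\langle v\rangle^{sn}f(0)\|^2.$$
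Now take $|\alpha|=n$ and use (14). ∎

## 5. Proofs of the theorems

Now $f$ is the solution of (1), and $\hat f(t,\eta)$ is its Fourier transform in $x$.

**Proof of Theorem 1.** Let $t\ge1$ and let $j\ge0$ be an integer. Use Proposition 5 on $[0,t-1]$. Then use Proposition 6 on $[t-1,t]$, with $0$ and with $j$ powers of $|\eta|$. This gives
$$\|\nabla^\ell\hat f(t,\eta)\|\lesssim\mathbf 1_{|\eta|\le1}\,e^{-c|\eta|^2t}\|\hat f_{in}(\eta)\|+e^{-ct}\langle\eta\rangle^{-j}\|\langle v\rangle^{s(j+\ell)}\hat f_{in}(\eta)\|.\tag{17}$$
By Fourier inversion,
$$\|\nabla^\ell\nabla_x^kf(t)\|_{L^\infty_xL^2_v}\lesssim\int|\eta|^k\|\nabla^\ell\hat f(t,\eta)\|\,d\eta.$$
Insert (17) with $j=k+2$. For the first term, use
$$\|\hat f_{in}(\eta)\|\lesssim\|f_{in}\|_{L^1_xL^2_v},\qquad\int_{\mathbb R^3}|\eta|^ke^{-c|\eta|^2t}d\eta=Ct^{-(3+k)/2}.$$
For the second, use $\langle\eta\rangle^{-2}\in L^2(\mathbb R^3)$, Cauchy–Schwarz and Plancherel. This proves (2). Since $g$ does not depend on $h_{in}$, taking $h_{in}=0$ gives the estimate for $g$. ∎

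**Proof of Theorem 2.** By Plancherel, (17) with $j=k$ gives (3), and Proposition 6 gives (4).

Let $\gamma>-2$. For a fixed mode, put $y_m=\|\langle v\rangle^{m(1+\gamma/2)}\hat f\|^2$. By (13), $y_m'+cy_{m+1}\le Cy_0$ for $0\le m\le n$. Hence
$$\frac d{dt}\sum_{m=0}^n\frac{(ct)^m}{m!}\,y_m\le Cy_0\lesssim y_0(0)\qquad(0\le t\le1).$$
As $n$ is arbitrary, $\|\langle v\rangle^\theta\hat f(\tfrac12)\|\lesssim\|\hat f(0)\|$ for every $\theta$. Apply Proposition 5 on $[0,t-1]$, this bound on $[t-1,t-\frac12]$, and Proposition 6 on $[t-\frac12,t]$. We obtain
$$\|\nabla^\ell\hat f(t,\eta)\|\lesssim\langle\eta\rangle^{-k-4}e^{-cr^2t}\|f_{in}\|_{L^1_xL^2_v}\qquad(t\ge1).$$
Multiplying by $|\eta|^k$ and taking the $L^1_\eta$ and $L^2_\eta$ norms proves the last assertion. ∎

## 6. Two remarks on the statements in [LWW]

Neither remark is used above.

### 6.1. The norm in (2) cannot be $L^2$

Take $\hat g_{in}=e^{-|\eta|^2}e_A$, and put $\rho(t)=e^{|\eta|^2}\langle\hat g(t,\eta),e_A\rangle$. Then
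$$\rho(0)=1,\qquad\rho'=-ie^{|\eta|^2}\langle\hat g^\perp,(\eta\cdot v)e_A\rangle.$$
By (9), $\int_0^\infty\|\hat g^\perp\|^2dt\lesssim e^{-2|\eta|^2}$, so $|\rho(t)-1|\le C|\eta|\sqrt t$. For $t\ge1$ and $|\eta|\le c/\sqrt t$ it follows that $\|\hat g(t,\eta)\|\gtrsim1$. Therefore
$$\|\nabla_x^kg(t)\|_{L^2}\gtrsim t^{-3/4-k/2}.$$
So (3) is sharp for $\ell=0$, and the rate in (2) fails in $L^2$. A restriction such as $t\ge1$ is also necessary: a bound uniform as $t\to0$ would force the data to have the corresponding derivatives.

### 6.2. The individual wave components

Theorems 8 and 16 of [LWW] distribute the estimate among components of the solution. Their exponential bounds for the short waves, $|\eta|\ge\delta$, follow at once from (17).

Their long-wave components are defined by spectral projections, so spectral theory is needed to state those bounds. The relevant facts ([YY], [LWW, Lemmas 6 and 7]) hold uniformly for $|\eta|<\delta$. There are projections $\pi_X$ commuting with the semigroup of $L_{XB}-i\eta\cdot v$. That semigroup is $O(e^{-ct})$ on $\ker\pi_X$, and $\|\langle v\rangle^\theta\nabla^\ell\pi_Xu\|\lesssim\|u\|$. Given these facts, the long-wave bounds also follow from our estimates.

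Take $h_{in}=0$, as in their Theorem 16. By Proposition 5, all $v$-derivatives of $\pi_A\hat g$ and $\pi_B\hat h$ are $O(e^{-c|\eta|^2t}\|\hat g_{in}\|)$ in $L^2_v$. By (17), so are those of the solution with data $(\pi_A\hat g_{in},0)$. This covers their $g_{L,0}$, $h^L_{00}+h^L_{0\perp}$ and $h^L_{\perp0}$.

The remaining pair $F=(\hat g_{L,\perp},\hat h^L_{\perp\perp})$ solves (6) with data $((1-\pi_A)\hat g_{in},0)$ and with $L_{BA}$ replaced by $(1-\pi_B)L_{BA}$. It therefore still satisfies (13), and $\|F(t)\|\lesssim e^{-ct}\|\hat g_{in}\|$ by Duhamel's formula. Moreover, $F(t)$ is obtained from $F(t-1)$ by solving (6) for unit time and applying $1-\pi_B$ to the second component. Proposition 6 gives
$$\|\nabla^\ell F(t)\|\lesssim e^{-ct}\|\langle v\rangle^{s\ell}\hat g_{in}\|.$$
Integration against $|\eta|^k$ over $|\eta|<\delta$ now yields all the long-wave bounds of those two theorems.

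## Appendix. Existence and uniqueness

Fix $\eta$. Put $\mathcal B=L-i\eta\cdot v$ and $a_j=\partial_j+v_j$. The operators $(a^\alpha)^*a^\alpha$ are diagonal in the Hermite basis, and the seminorms $\|a^\alpha f\|$ define the topology of $\mathcal S$. Let $\Pi_m$ be the projection onto the Hermite functions of degree at most $m$. For $f(0)\in\mathcal S$, solve the finite-dimensional system
$$\partial_tf^m=\Pi_m\mathcal Bf^m,\qquad f^m(0)=\Pi_mf(0).$$
Since $\Pi_m$ commutes with $(a^\alpha)^*a^\alpha$,
$$\frac d{dt}\|a^\alpha f^m\|^2=2\operatorname{Re}\langle a^\alpha\mathcal Bf^m,a^\alpha f^m\rangle.$$
Leibniz's rule, Lemma 3 with $w=1$, and $[a_j,\eta\cdot v]=\eta_j$ give (16) for the functions $a^\alpha f^m$. The constants now depend on $\eta$, but not on $m$. So $f^m$ and $\partial_tf^m$ are bounded in $\mathcal S$ on bounded time intervals. Bounded subsets of $\mathcal S$ are relatively compact, and Ascoli's theorem gives a solution in $C^1([0,\infty);\mathcal S)$.

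The same construction applies to $\mathcal B^*$, because Lemma 3 with $w=1$ is invariant under adjoints. Testing against the adjoint solutions proves uniqueness among weak solutions in $L^2_{loc}([0,\infty);L^2_v)$.

By density, the solution operator extends to $L^2_v$, and the bounds proved above hold whenever their right sides are finite. The solution operator is strongly measurable in $\eta$, as a limit of the Galerkin approximations. Proposition 5 and Plancherel then give the unique solution of (1) in $C([0,\infty);L^2_{x,p})$.
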